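\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of periodic approximation]{A short proof of the periodic approximation of Lyapunov exponents for semi-invertible cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semi-invertible cocycles, Lyapunov exponents, periodic points, Lyapunov functions}
\subjclass[2020]{Primary: 37H15; Secondary: 37A20, 37D25}

\begin{abstract}
We give a short proof of the theorem of Kalinin and Backes on the periodic approximation of Lyapunov exponents of H\"older cocycles of possibly singular matrices. It rests on the QR factorization and the theorems of Birkhoff and Poincar\'e, and it treats all exponents, including $-\infty$, in the same way.
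\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic systems have so many periodic orbits that their invariants can often be read from these orbits alone. Liv\v{s}ic's theorem on H\"older coboundaries \cite{Liv72} and its matrix version \cite{Kal11} are well-known instances. This note gives a simpler proof of another one, due to Kalinin \cite{Kal11} for invertible matrices and to Backes \cite{Bac17} in general. The precise statement is Theorem \ref{thm:main}.

\begin{theorem}
For a H\"older matrix cocycle over a homeomorphism with the Anosov closing property, the Lyapunov spectrum of each ergodic measure is a limit of Lyapunov spectra of periodic points.
\end{theorem}

The cocycle generated by a continuous map $A\colon M\to M(d,\R)$ over a homeomorphism $f$ of a compact metric space $M$ consists of the products
\[
A^n(x)=A(f^{n-1}x)\cdots A(fx)A(x).
\]
It is called \emph{semi-invertible} because the matrices may be singular. Let $\mu$ be an ergodic probability measure. By the version of Oseledets' theorem \cite{Ose68} in \cite{FLQ10}, there are numbers $\lambda_1>\dots>\lambda_l\ge-\infty$ and, for almost every $x$, a splitting $\R^d=E^1_x\oplus\dots\oplus E^l_x$ with constant dimensions such that $\frac1n\log\norm{A^n(x)v}\to\lambda_k$ for all nonzero $v\in E^k_x$. The $\lambda_k$ are the \emph{Lyapunov exponents} of $\mu$, and $\dim E^k_x$ are their multiplicities. We use this result only to match our notation with the usual one.

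Periodic approximation was obtained for hyperbolic measures of diffeomorphisms by Wang and Sun \cite{WS10}. Dai \cite{Dai10} considered invertible matrices over non-invertible maps, and Bochi \cite{Boc25} showed that approximation can fail for cocycles that are merely continuous.

The proofs in \cite{Kal11,Bac17} build Lyapunov norms on the Oseledets splitting and control their distortion along orbits; for singular matrices this requires the estimates of \cite{DrF}. The top exponent of the periodic point is then bounded above by a norm estimate and below by a cone estimate. Exterior powers give the other finite exponents, and a separate semicontinuity argument gives $-\infty$. Backes and Dragi\v{c}evi\'c \cite{BD19} treat the finite exponents without exterior powers, even on Banach spaces, again through the splitting and Lyapunov norms. Recently Backes, Lemos and Rocha \cite{BLR26} gave a simpler argument by graph transforms, but it assumes invertible matrices, invariant holonomies and local product structure.

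We replace these steps by one inequality. Given a real number $t$ that is not an exponent, we construct functions $q_j$ along a typical orbit such that
\[
q_{j+1}\big(e^{-t}A(f^jx)v\big)\ge q_j(v)+\norm{v}.
\]
Each $q_j$ is a weighted sum of the absolute values of the coordinates of $v$, and the number of positive weights counts the exponents above $t$. The inequality survives, with a smaller margin, when the orbit is closed up. So the periodic point has the same count, and letting $t$ vary proves the theorem.

The ingredients have a history. Closing a recurrent orbit segment, and playing exponential closeness against subexponential constants, is Kalinin's scheme. Triangularization by moving frames goes back to Perron \cite{Per30} and was used in ergodic theory by Liao \cite{Lia96}, Oseledets \cite{Ose68} and Johnson, Palmer and Sell \cite{JPS87}. Detecting hyperbolicity by indefinite Lyapunov functions, or by their positive cones, is an idea of Lewowicz \cite{Lew80}, Wojtkowski \cite{Woj85}, Markarian \cite{Mar88} and Katok and Burns \cite{KB94}. The series in Proposition \ref{prop:weights} are scalar relatives of those defining Lyapunov norms, and Lemma \ref{lem:tempered} is standard (compare \cite[Section 3]{BD19}). Our contribution is to combine them into a proof that needs no invariant splitting and no distinction between top, lower and infinite exponents.

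\section{Statements}

Throughout, $f$ is a homeomorphism of a compact metric space $M$, and norms are Euclidean. The \emph{Anosov closing property} asks for constants $C_1,\varepsilon_0,\theta>0$ such that, whenever $\dist(f^nx,x)<\varepsilon_0$, some point $p=f^np$ satisfies
\begin{equation}\label{eq:closing}
\dist(f^jx,f^jp)\le C_1e^{-\theta\min\{j,n-j\}}\dist(f^nx,x),\qquad 0\le j\le n.
\end{equation}
The map $A$ is \emph{$\alpha$-H\"older}, where $\alpha>0$, if there is $C_2>0$ with
\begin{equation}\label{eq:holder}
\norm{A(x)-A(y)}\le C_2\dist(x,y)^\alpha,\qquad x,y\in M.
\end{equation}

We write $\gamma_1(A,\mu)\ge\dots\ge\gamma_d(A,\mu)$ for the exponents of $\mu$ repeated according to multiplicity. It is convenient to describe them by a min--max formula. For a bounded sequence $B=(B_j)_{j\ge0}$ of $d\times d$ matrices, put $B^{(n)}=B_{n-1}\cdots B_0$, with $B^{(0)}=\mathrm{Id}$, and
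\begin{equation}\label{eq:minmax}
\gamma_i(B)=\inf_{\dim V=d-i+1}\ \sup_{v\in V}\ \limsup_{n\to\infty}\frac1n\log\norm{B^{(n)}v}.
\end{equation}
These numbers are non-increasing in $i$, and multiplying every $B_j$ by $e^{-t}$ subtracts $t$ from them. When $B_j=A(f^jx)$ we denote them by $\gamma_i(A,x)$.

For $\mu$-almost every $x$ we have $\gamma_i(A,x)=\gamma_i(A,\mu)$. Indeed, take a basis $b_1,\dots,b_d$ subordinate to the Oseledets splitting and ordered by decreasing growth rate. The span of $b_i,\dots,b_d$ gives one inequality. The other holds because every $V$ in \eqref{eq:minmax} meets the span of $b_1,\dots,b_i$ nontrivially. In particular, for a periodic point $p$ the numbers $\gamma_i(A,p)$ are its usual exponents.

\subsection{Main result}
We prove \cite[Theorem 2.1]{Bac17}, which reads as follows.

\begin{theorem}\label{thm:main}
Suppose that $f$ has the Anosov closing property and that $A\colon M\to M(d,\R)$ is $\alpha$-H\"older. For every ergodic $f$-invariant probability measure $\mu$ there are periodic points $p_k$ such that, in $[-\infty,\infty)$,
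\[
\lim_{k\to\infty}\gamma_i(A,p_k)=\gamma_i(A,\mu),\qquad i=1,\dots,d.
\]
\end{theorem}

\section{Lyapunov functions}

Let $B=(B_j)_{j\ge0}$ be a bounded sequence of matrices and let $0\le u\le d$. A \emph{Lyapunov function of index $u$} for $B$ is a sequence of functions $q_j\colon\R^d\to\R$, $j\ge0$, such that:
\begin{itemize}
\item[(L1)] for some $c>0$, we have $q_{j+1}(B_jv)\ge q_j(v)+c\norm{v}$ for all $j$ and $v$;
\item[(L2)] each $q_j$ is nonnegative on some subspace of dimension $u$ and nonpositive on some subspace of dimension $d-u$;
\item[(L3)] $|q_j(v)|\le N_j\norm{v}$, where $N_j\ge1$ and $\frac1j\log N_j\to0$.
\end{itemize}

\begin{lemma}\label{lem:count}
If $B$ has a Lyapunov function of index $u$, then $\gamma_i(B)\ge0$ for $i\le u$ and $\gamma_i(B)\le0$ for $i>u$.
\end{lemma}

\begin{proof}
Iterating (L1) gives
\begin{equation}\label{eq:sum}
q_n(B^{(n)}v)\ge q_0(v)+c\sum_{j=0}^{n-1}\norm{B^{(j)}v}.
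\end{equation}
Let $i\le u$. By (L2), every subspace of dimension $d-i+1$ contains a vector $v\ne0$ with $q_0(v)\ge0$. For it, \eqref{eq:sum} and (L3) give $N_n\norm{B^{(n)}v}\ge c\norm{v}$ for all $n\ge1$. Hence $\gamma_i(B)\ge0$.

Let $i>u$. By (L2), $q_n\circ B^{(n)}\le0$ on some subspace $V_n$ of dimension $d-u$, since taking the preimage of a subspace under a square matrix does not lower its dimension. By \eqref{eq:sum},
\[
c\norm{B^{(j)}v}\le-q_0(v)\le N_0\norm{v}\qquad\text{for } v\in V_n \text{ and } j<n.
\]
If $V$ is an accumulation point of the $V_n$ in the Grassmannian, then $B^{(j)}v$ stays bounded for every $v\in V$. Hence $\gamma_i(B)\le\gamma_{u+1}(B)\le0$.
\end{proof}

To construct Lyapunov functions we make the cocycle triangular. Let $\Omega$ be the set of all $\omega=(x,(O_j)_{j\in\Z})\in M\times\mathrm{O}(d)^{\Z}$ such that
\[
O_{j+1}^{-1}A(f^jx)O_j\quad\text{is upper triangular for every } j\in\Z.
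\]
It is compact and metrizable, and $\sigma(x,(O_j))=(fx,(O_{j+1}))$ is a homeomorphism of $\Omega$. Every $x\in M$ has a lift to $\Omega$. To find one, start from $O_0=\mathrm{Id}$, go forward by QR factorization of $A(f^jx)O_j$, and go backward by RQ factorization of $O_{j+1}^{-1}A(f^jx)$. Both factorizations exist for singular matrices too.

The measure $\mu$ lifts to an ergodic $\sigma$-invariant probability measure $\nu$. Indeed, the invariant lifts of $\mu$ form a compact convex set. It contains any accumulation point of the empirical measures of a lift of a $\mu$-generic point, so it is nonempty. Since $\mu$ is ergodic, so is any extreme point of this set. We fix such a $\nu$.

Put $T(\omega)=O_1^{-1}A(x)O_0$. Let $\chi_1\ge\dots\ge\chi_d\ge-\infty$ be the $d$ numbers $\int\log|T_{ii}|\,d\nu$ arranged in non-increasing order, and let $u(t)=\#\{i:\chi_i>t\}$.

We apply Birkhoff's theorem to functions that are bounded on one side, allowing an infinite integral. A measurable function $N\colon\Omega\to[1,\infty)$ is called \emph{tempered} if $\frac1n\log N(\sigma^n\omega)\to0$ as $n\to\pm\infty$ for almost every $\omega$.

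\begin{lemma}\label{lem:tempered}
If $N\colon\Omega\to[1,\infty)$ is measurable and $N\le C\,N\circ\sigma$ almost everywhere for some constant $C$, then $N$ is tempered.
\end{lemma}

\begin{proof}
The function $g=\log N\circ\sigma-\log N$ is bounded below. By Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$, almost surely $\frac1n\log N(\sigma^n\omega)\to\int g\,d\nu$ both as $n\to+\infty$ and as $n\to-\infty$. Since $N\ge1$, the first limit is $\ge0$ and the second is $\le0$.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $t\in\R\setminus\{\chi_1,\dots,\chi_d\}$. There are measurable functions $w_1,\dots,w_d\colon\Omega\to\R$, of which $u(t)$ are positive and the others negative, such that $N=1+\sum_i|w_i|$ is tempered and the functions
\[
q_\omega(v)=\sum_{i=1}^d w_i(\omega)\,\big|(O_0^{-1}v)_i\big|
\]
satisfy, for almost every $\omega=(x,(O_j))$ and all $v\in\R^d$,
\begin{equation}\label{eq:key}
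q_{\sigma\omega}\big(e^{-t}A(x)v\big)\ge q_\omega(v)+\norm{v}.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $A$ by $e^{-t}A$ leaves $\Omega$ unchanged and subtracts $t$ from each $\chi_i$, so we may assume $t=0$. Let $L\ge1$ bound the absolute values of all entries of $T$. Write $a_i=|T_{ii}|$ and $S_i=1+|w_1|+\dots+|w_i|$, with $S_0=1$. We choose $w_1,\dots,w_d$ successively so that $S_i$ is tempered and, almost everywhere,
\begin{equation}\label{eq:rec}
a_i\cdot(w_i\circ\sigma)-w_i=L\,S_{i-1}\circ\sigma.
\end{equation}

Suppose that $S_{i-1}$ is tempered, and call $h$ the right side of \eqref{eq:rec}. Set
\[
w_i(\omega)=
\begin{cases}
\displaystyle-\sum_{n\ge0}a_i(\omega)\cdots a_i(\sigma^{n-1}\omega)\,h(\sigma^n\omega)&\text{if }\int\log a_i\,d\nu<0,\\[3ex]
\displaystyle\phantom{-}\sum_{n\ge1}\frac{h(\sigma^{-n}\omega)}{a_i(\sigma^{-1}\omega)\cdots a_i(\sigma^{-n}\omega)}&\text{if }\int\log a_i\,d\nu>0.
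\end{cases}
\]
In the first case the term $n=0$ is $h(\omega)$, and in the second $a_i>0$ almost everywhere. By Birkhoff's theorem, the $n$th root of the $n$th term tends almost surely to $\exp(-|\int\log a_i\,d\nu|)\in[0,1)$, so the series converges. Shifting the summation index gives \eqref{eq:rec}, and $w_i$ has the sign of $\int\log a_i\,d\nu$.

By \eqref{eq:rec} we have $|w_k|\le L\,S_k\circ\sigma\le L\,S_i\circ\sigma$ for every $k\le i$. Thus $S_i\le(1+dL)\,S_i\circ\sigma$, and $S_i$ is tempered by Lemma \ref{lem:tempered}. This completes the induction, and $N=S_d$.

Finally, let $y=O_0^{-1}v$, so that $O_1^{-1}A(x)v=T(\omega)y$. Since $T(\omega)$ is upper triangular, $|(T(\omega)y)_k|$ differs from $a_k(\omega)|y_k|$ by at most $L\sum_{i>k}|y_i|$. Therefore, by \eqref{eq:rec},
\begin{align*}
q_{\sigma\omega}(A(x)v)&\ge\sum_{i=1}^d\Big(a_i(\omega)w_i(\sigma\omega)-L\sum_{k<i}|w_k(\sigma\omega)|\Big)|y_i|\\
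&=\sum_{i=1}^d\big(w_i(\omega)+L\big)|y_i|\ \ge\ q_\omega(v)+\norm{v}.\qedhere
\end{align*}
\end{proof}

The formula for $q_\omega$ shows that
\begin{equation}\label{eq:lip}
|q_\omega(v)-q_\omega(v')|\le N(\omega)\norm{v-v'}.
\end{equation}
It also shows that $q_\omega\ge0$ on the span of the columns of $O_0$ with positive weights, and $q_\omega\le0$ on the span of the others. Hence, for almost every $\omega$, the sequence $(q_{\sigma^j\omega})_{j\ge0}$ is a Lyapunov function of index $u(t)$ for $(e^{-t}A(f^jx))_{j\ge0}$.

\section{Proof of the main result}

\subsection{Closing up a Lyapunov function}
Fix a countable set $D\subset\R\setminus\{\chi_1,\dots,\chi_d\}$ that is dense in $\R$.

\begin{proposition}\label{prop:close}
There are a point $x$ with $\gamma_i(A,x)=\gamma_i(A,\mu)$ for all $i$, and periodic points $p_k$, with the following property. For each $t\in D$, the sequence $(e^{-t}A(f^jx))_{j\ge0}$ has a Lyapunov function of index $u(t)$, and so does $(e^{-t}A(f^jp_k))_{j\ge0}$ for all large $k$.
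\end{proposition}

\begin{proof}
For $t\in D$, let $w^t=(w^t_1,\dots,w^t_d)$, $N^t$ and $q^t$ be given by Proposition \ref{prop:weights}. As $N^t$ is tempered,
\[
K^t(\omega)=\sup_{j\in\Z}N^t(\sigma^{j+1}\omega)\,e^{-\alpha\theta|j|}
\]
is finite almost everywhere. We restrict to an invariant set of full measure on which $\gamma_i(A,x)=\gamma_i(A,\mu)$ for all $i$ and on which the almost sure statements above hold for every $t\in D$.

The map $\Phi(\omega)=\big(\omega,(w^t(\omega),K^t(\omega))_{t\in D}\big)$ is measurable and takes values in the separable metrizable space $\Omega\times(\R^{d+1})^D$. Applying Poincar\'e's recurrence theorem to the preimages of a countable base, we find $\omega=(x,(O_j))$ and times $n_k\to\infty$ such that
\begin{equation}\label{eq:return}
\Phi(\sigma^{n_k}\omega)\to\Phi(\omega).
\end{equation}
In particular $\delta_k=\dist(f^{n_k}x,x)\to0$. After dropping finitely many terms, the closing property gives points $p_k=f^{n_k}p_k$ satisfying \eqref{eq:closing} with $n=n_k$.

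Fix $t\in D$. We already know that $q_j=q^t_{\sigma^j\omega}$ is a Lyapunov function of index $u(t)$ for $A_j=e^{-t}A(f^jx)$. Write $n=n_k$ and $B_j=e^{-t}A(f^jp_k)$. For $0\le j<n$, the number $N^t(\sigma^{j+1}\omega)$ is at most $K^t(\omega)e^{\alpha\theta j}$, and also at most $K^t(\sigma^n\omega)e^{\alpha\theta(n-j)}$. Together with \eqref{eq:closing} and \eqref{eq:holder}, this gives
\[
N^t(\sigma^{j+1}\omega)\,\norm{B_j-A_j}\le e^{-t}C_2(C_1\delta_k)^\alpha\max\{K^t(\omega),K^t(\sigma^n\omega)\}.
\]
By \eqref{eq:return}, the right side is at most $\frac13$ for large $k$. Then \eqref{eq:key} and \eqref{eq:lip} yield
\begin{equation}\label{eq:perturbed}
q_{j+1}(B_jv)\ge q_j(v)+\tfrac23\norm{v},\qquad 0\le j<n.
\end{equation}

By \eqref{eq:return} we also have $O_{n_k}\to O_0$ and $w^t(\sigma^{n_k}\omega)\to w^t(\omega)$. So for large $k$,
\[
|q_n(v)-q_0(v)|\le\tfrac13\norm{v}\qquad\text{for all } v.
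\]
We may therefore replace $q_0$ by $q_n$ in \eqref{eq:perturbed}, at the cost of replacing $\frac23$ by $\frac13$. Since $(B_j)$ is $n$-periodic, the $n$-periodic sequence
\[
q_n,\ q_1,\ \dots,\ q_{n-1},\ q_n,\ q_1,\ \dots
\]
satisfies (L1) for $(B_j)$ with $c=\frac13$. It satisfies (L2) and (L3) because it consists of finitely many of the $q_j$.
\end{proof}

\subsection{Conclusion of the proof}
Let $x$ and $p_k$ be given by Proposition \ref{prop:close}, and fix $i$. For $t\in D$, we have $i\le u(t)$ if $t<\chi_i$, and $i>u(t)$ if $t>\chi_i$. By Lemma \ref{lem:count}, for $z=x$, and for $z=p_k$ with $k$ large depending on $t$,
\[
\gamma_i(A,z)\ge t\quad\text{if } t<\chi_i,\qquad\qquad \gamma_i(A,z)\le t\quad\text{if } t>\chi_i.
\]
Since $D$ is dense in $\R$, it follows that $\gamma_i(A,\mu)=\gamma_i(A,x)=\chi_i$ and that $\gamma_i(A,p_k)\to\chi_i$, whether $\chi_i$ is finite or $-\infty$. This proves Theorem \ref{thm:main}.\qed

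\begin{thebibliography}{99}

\bibitem{Bac17}
L.~Backes, On the periodic approximation of Lyapunov exponents for semi-invertible cocycles, arXiv:1612.04159.

\bibitem{BD19}
L.~Backes and D.~Dragi\v{c}evi\'c, Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{44} (2019), 183--209.

\bibitem{BLR26}
L.~Backes, B.~Rilho Lemos and B.~Rocha, Periodic approximation of Lyapunov exponents for cocycles admitting invariant holonomies, arXiv:2608.23481.

\bibitem{Boc25}
J.~Bochi, An isolated Lyapunov exponent, arXiv:2503.23054.

\bibitem{Dai10}
X.~Dai, On the approximation of Lyapunov exponents and a question suggested by Anatole Katok, \emph{Nonlinearity} \textbf{23} (2010), 513--528.

\bibitem{DrF}
D.~Dragi\v{c}evi\'c and G.~Froyland, H\"older continuity of Oseledets splittings for semi-invertible operator cocycles, \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 961--981.

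\bibitem{FLQ10}
G.~Froyland, S.~Lloyd and A.~Quas, Coherent structures and isolated spectrum for Perron--Frobenius cocycles, \emph{Ergodic Theory Dynam. Systems} \textbf{30} (2010), 729--756.

\bibitem{JPS87}
R.~Johnson, K.~Palmer and G.~Sell, Ergodic properties of linear dynamical systems, \emph{SIAM J. Math. Anal.} \textbf{18} (1987), 1--33.

\bibitem{Kal11}
B.~Kalinin, Liv\v{s}ic theorem for matrix cocycles, \emph{Ann. of Math.} \textbf{173} (2011), 1025--1042.

\bibitem{KB94}
A.~Katok, with the collaboration of K.~Burns, Infinitesimal Lyapunov functions, invariant cone families and stochastic properties of smooth dynamical systems, \emph{Ergodic Theory Dynam. Systems} \textbf{14} (1994), 757--785.

\bibitem{Lew80}
J.~Lewowicz, Lyapunov functions and topological stability, \emph{J. Differential Equations} \textbf{38} (1980), 192--209.

\bibitem{Lia96}
S.-T.~Liao, \emph{Qualitative Theory of Differentiable Dynamical Systems}, Science Press, Beijing, 1996.

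\bibitem{Liv72}
A.~Liv\v{s}ic, Cohomology of dynamical systems, \emph{Math. USSR Izv.} \textbf{6} (1972), 1278--1301.

\bibitem{Mar88}
R.~Markarian, Billiards with Pesin region of measure one, \emph{Comm. Math. Phys.} \textbf{118} (1988), 87--97.

\bibitem{Ose68}
V.~Oseledets, A multiplicative ergodic theorem: Lyapunov characteristic numbers for dynamical systems, \emph{Trans. Moscow Math. Soc.} \textbf{19} (1968), 197--231.

\bibitem{Per30}
O.~Perron, \"Uber eine Matrixtransformation, \emph{Math. Z.} \textbf{32} (1930), 465--473.

\bibitem{WS10}
Z.~Wang and W.~Sun, Lyapunov exponents of hyperbolic measures and hyperbolic periodic orbits, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 4267--4282.

\bibitem{Woj85}
M.~Wojtkowski, Invariant families of cones and Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} \textbf{5} (1985), 145--161.

\end{thebibliography}

\end{document}
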